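# A short proof that semigroup membership in the three-strand braid group is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ko and Potapov proved that membership in finitely generated subsemigroups of the braid group $B_3$ is NP-complete. We give a short, self-contained proof. Hardness comes from one explicit list of braids and is checked by counting exponents. The upper bound comes from a grammar with two kinds of rules. The same grammar shows that the identity and group problems for $B_3$ are in P.

## 1. Introduction

Let $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$. Braids are given as words in $\sigma_1^{\pm1},\sigma_2^{\pm1}$, written out letter by letter. For a finite set $\mathcal B\subseteq B_3$, let $\langle\mathcal B\rangle$ be the semigroup of nonempty products of elements of $\mathcal B$.

**Theorem 1 (Ko and Potapov [KP]).** *Deciding whether $\beta\in\langle\mathcal B\rangle$, given a finite set $\mathcal B\subseteq B_3$ and a braid $\beta\in B_3$, is NP-complete.*

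### Previous proofs

Potapov [P] proved NP-hardness and decidability. Ko and Potapov [KP] added the NP upper bound.

Their hardness proof builds automata whose only freely trivial accepted word is exponentially long. It chains these automata to represent binary numbers and substitutes the chains into a graph for Subset Sum. It then encodes states and letters as braids through two embeddings of free groups. Correctness depends on how products of the encoded transitions can cancel.

Their upper bound uses Garside normal form and a valence grammar with twelve families of productions. The grammar is converted to a pushdown automaton with a counter and intersected with a regular language. An NP bound for grammars with integer counters [CHH] is then quoted.

Later work gives a second route to the upper bound. The group $B_3$ has a finite-index subgroup $F\times\mathbb Z$ with $F$ free. Gray and Nyberg-Brodda [GN] use this to deduce decidability, and they also show that the problem is undecidable in $B_4$. Rational subset membership in $F\times\mathbb Z$ is in NP by a general theorem of Haase and Zetzsche [HZ] on graph groups. On this route the work lies in the quoted theorem.

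### What is new

1. **A direct reduction (Section 3).** It uses no automata and no encoding of states. The order of the factors in an unknown product is never analysed, because exponent sums suffice.
2. **An elementary upper bound (Section 4).** Like [KP], we use a weighted grammar, but ours is read directly from the presentation $x^2=y^3$. It needs no Garside theory, pushdown automata, finite-index subgroups or Presburger arithmetic. Two known counting facts finish the argument, and we include short proofs of both.
3. **A by-product (Section 5).** The identity and group problems, placed in NP in [KP], are in P. I have not found this in the literature. It is not needed for Theorem 1.

The proof of Theorem 1 quotes only two results: the normal form theorem for free products [LS, Chapter IV], stated as (F) below, and the NP-hardness of Subset Sum [Ka].

## 2. The group

Put $x=\sigma_1\sigma_2\sigma_1$ and $y=\sigma_1\sigma_2$. Then $\sigma_1=y^{-1}x$ and $\sigma_2=x^{-1}y^2$, and the braid relation becomes $x^2=y^3$. Thus
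$$B_3=\langle x,y\mid x^2=y^3\rangle .$$
The element $z=x^2=y^3$ is central. It has infinite order, because the homomorphism $B_3\to\mathbb Z$ with $\sigma_1,\sigma_2\mapsto1$ sends it to $6$.

The quotient $B_3/(z=1)$ is the free product $\langle x\mid x^2\rangle*\langle y\mid y^3\rangle$. The normal form theorem therefore gives:

> **(F)** A nonempty word in the letters $x,y$ (without inverses) that has no factor $xx$ or $yyy$ does not represent an integer power of $z$.

## 3. NP-hardness

Put $a=yxy$, and define
$$g_0=z,\qquad g_i=a^i\,x\,a^i\quad(i\ge1).$$

**Lemma 2.** *If two products of the elements $g_0^{\pm1},g_1^{\pm1},\dots$ are equal in $B_3$, then each $g_i$ has the same exponent sum in both.*

*Proof.* Modulo $z$ we have, for $n,i\ge1$,
$$a^{n}=yx(y^2x)^{n-1}y,\qquad a^{-n}=y^2x(yx)^{n-1}y^2,\qquad g_i^{\pm1}=a^{\pm i}xa^{\pm i}.$$
So, modulo $z$, a nonempty freely reduced word in $g_1^{\pm1},g_2^{\pm1},\dots$ has the form
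$$a^{n_1}\,x\,a^{n_1+n_2}\,x\cdots x\,a^{n_{r-1}+n_r}\,x\,a^{n_r},$$
where every displayed exponent is nonzero. Substituting the expressions for $a^{\pm n}$ gives a word with no factor $xx$ or $yyy$. By (F), it is not a power of $z$.

It suffices to treat a product equal to $1$. Move its central letters $g_0^{\pm1}$ to the end. By the previous paragraph, the rest freely reduces to the empty word. Since $z$ has infinite order, the exponent sum of $g_0$ is also zero. ∎

An instance of **Subset Sum** consists of positive integers $s_1,\dots,s_k,t$ in binary. It asks whether $\sum_{j\in J}s_j=t$ for some $J\subseteq\{1,\dots,k\}$.

Let $m\ge1$ be least such that all these numbers are below $2^{m+1}$. For a number with binary expansion $s=\sum_{i=0}^m\epsilon_i2^i$, put
$$w(s)=g_0^{\epsilon_0}g_1^{\epsilon_1}\cdots g_m^{\epsilon_m}.$$
Put $d_i=g_ig_{i-1}^{-2}$ for $1\le i\le m$, and $u_j=g_{m+j}$ for $1\le j\le k$. The braid instance is
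$$\boxed{\ \mathcal B=\{d_i,\ d_i^{-1}\}_{i=1}^m\ \cup\ \{u_j,\ u_jw(s_j)\}_{j=1}^k,\qquad \beta=u_1\cdots u_k\,w(t).\ }$$
Since $g_i$ has length at most $14i+6$, this instance can be written down in polynomial time.

**Suppose that $\beta\in\langle\mathcal B\rangle$,** and fix a factorisation. By Lemma 2 applied to $u_j$, exactly one factor is $u_j$ or $u_jw(s_j)$. Let $J$ be the set of those $j$ for which it is $u_jw(s_j)$.

Give $g_i^{\pm1}$ the score $\pm2^i$ for $0\le i\le m$, and give each $u_j$ the score $0$. Then $d_i^{\pm1}$ has total score $0$, and $w(s)$ has total score $s$. By Lemma 2, equal products have equal total scores. Hence $\sum_{j\in J}s_j=t$.

**Suppose that $\sum_{j\in J}s_j=t$.** Let $K\subseteq\langle\mathcal B\rangle$ be the group generated by the $d_i$. Since $g_i=d_ig_{i-1}^2$ and $g_0=z$ is central, induction gives $g_i\in z^{2^i}K$ for $0\le i\le m$. Hence
$$w(s)K=z^sK .$$
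In particular, $u_jz^{s_j}\in u_jw(s_j)K\subseteq\langle\mathcal B\rangle$.

For $j=1,\dots,k$ in order, multiply together $u_jz^{s_j}$ if $j\in J$ and $u_j$ if $j\notin J$. This gives $u_1\cdots u_kz^t\in\langle\mathcal B\rangle$. Therefore $\beta\in u_1\cdots u_kz^tK\subseteq\langle\mathcal B\rangle$.

This proves NP-hardness under polynomial-time many-one reductions.

*Credit.* Repeated doubling also underlies the automata in [P, KP]. Using relators as generators of a subgroup, as we do for $K$, is in the spirit of Mihailova's construction [M]. That construction is used for NP-hardness in $F_2\times F_2$ in [MNU].

## 4. The problem is in NP

### 4.1. From products to walks

Write $\bar z$ for $z^{-1}$. We can spell every braid over the alphabet $\{x,y,\bar z\}$, with linear growth in length, using
$$\sigma_1=yyx\bar z,\qquad \sigma_1^{-1}=xy\bar z,\qquad \sigma_2=xyy\bar z,\qquad \sigma_2^{-1}=yx\bar z,\qquad 1=xx\bar z .$$
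In a directed graph whose edges carry these three letters, the *value* of a sequence of edges is the product of its labels in $B_3$. We show that the following more general problem is in NP.

> **Walk problem.** Given such a graph $(V,E)$ and vertices $v,v'$, is there a walk from $v$ to $v'$ of value $1$?

To reduce membership to it, take three vertices $v,o,v'$. For each element of $\mathcal B$, add a path from $v$ to $o$ and a closed path at $o$, both spelling that element. Add a path from $o$ to $v'$ spelling $\beta^{-1}$. All these paths have new interior vertices. The values of the walks from $v$ to $v'$ then form the set $\langle\mathcal B\rangle\beta^{-1}$.

### 4.2. From walks to trees

Call the words $xx$, $yyy$ and $\bar z$ *blocks*, with *weights* $1$, $1$ and $-1$. A block of weight $c$ equals $z^c$.

We define a context-free grammar, using the usual device of indexing by pairs of vertices [BPS]. Its terminals are the edges. Its nonterminals, which we call *symbols*, are the pairs $[p,q]$ with $p,q\in V$.

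For any sequence $\mathbf e$ of edges $e_i\colon p_i\to q_i$ ($1\le i\le l$), **not necessarily a walk**, put
$$W(p,\mathbf e,q)=[p,p_1]\,e_1\,[q_1,p_2]\,e_2\cdots e_l\,[q_l,q].$$
For $l=0$ this means $[p,q]$. The set $R$ of rules consists of:

- $[p,p]\to\varepsilon$, of weight $0$;
- $[p,q]\to W(p,\mathbf e,q)$ whenever $\mathbf e$ spells a block, with the weight of that block.

There are polynomially many rules, since a block has at most three letters. Derivation trees are always complete, meaning that no symbol is left unexpanded. The *weight* of a tree is the sum of the weights of its rule applications.

**Lemma 3.** *There is a walk from $p$ to $q$ of value $z^c$ if and only if there is a derivation tree with root $[p,q]$ and weight $c$.*

*Proof.* By induction on the tree and centrality of $z$, a tree with root $[p,q]$ and weight $c$ yields a walk from $p$ to $q$ of value $z^c$.

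For the converse, we claim that $[p,q]$ derives $W(p,\mathbf e,q)$ for every edge sequence $\mathbf e$ whose value is a power of $z$. This is trivial if $\mathbf e$ is empty. Otherwise, by (F), some factor of $\mathbf e$ spells a block. Deleting it leaves a shorter sequence $\mathbf e'$ whose value is still a power of $z$. By induction, $[p,q]$ derives $W(p,\mathbf e',q)$. One more rule, applied to the symbol at the place of the deletion, gives $W(p,\mathbf e,q)$.

If $\mathbf e$ is a walk from $p$ to $q$ of value $z^c$, then every symbol in $W(p,\mathbf e,q)$ has two equal entries and can be erased. The resulting tree has weight $c$, by the first paragraph and because $z$ has infinite order. ∎

### 4.3. From trees to rule counts

A tree may be too large to guess, so we guess only how often each rule occurs. Put $S=[v,v']$. For a vector $n\in\mathbb N^R$, call a rule $r$ *used* if $n_r>0$.

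The following analogue of Euler's theorem is due to Esparza [E]; see also [VSS, Ko]. We prove it by eliminating one symbol at a time.

**Lemma 4.** *Some derivation tree with root $S$ applies each rule $r$ exactly $n_r$ times if and only if both of the following hold.*

**(a)** *Counting each rule $r$ with multiplicity $n_r$, every symbol occurs equally often on left and right sides, except that $S$ occurs once more on left sides.*

**(b)** *The symbols occurring in used rules can be ordered, with $S$ first, so that each of the others occurs on the right side of a used rule whose left side is earlier.*

*Proof.* Given a tree, (a) holds because every node except the root has exactly one parent. For (b), order the symbols by the least depth at which they occur.

Conversely, take $n_r$ copies of each rule $r$, viewed as trees of height one, and call them *pieces*. A leaf labelled by a symbol is *open*. Add one piece $\star\to S$, where $\star$ is a new label placed before all symbols. Every symbol $X$ in the order now satisfies:

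> $(*)$ There are as many pieces with root $X$ as open $X$-leaves, and some open $X$-leaf lies in a piece whose root is earlier than $X$.

Let $X$ be the last symbol. While some piece with root $X$ has an open $X$-leaf, graft that piece onto an open $X$-leaf of a piece with an earlier root. This preserves $(*)$ and reduces the number of pieces.

When this stops, all open $X$-leaves lie in pieces with earlier roots. Graft the remaining pieces with root $X$ onto these leaves, one on each. Now $X$ labels no root and no open leaf, so we drop it from the order. The other symbols still satisfy $(*)$, since their counts are unchanged and their open leaves have moved only into pieces with earlier roots.

Repeat until no symbol remains. One piece is left, with root $\star$ and no open leaves. Removing $\star$ gives the required tree. ∎

Finally, we need the counts to have polynomially many digits. Bounds of this kind are classical [BT]. The proof below is a simple case of the idea of following lattice points near a segment, as in [EW].

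**Lemma 5.** *Let $An=b$ be a system of $h$ linear equations with integer coefficients. Let $C$ be the sum of the absolute values of all entries of $A$ and $b$. For every nonnegative integer solution, there is one with the same support and all entries at most $(2C+1)^h$.*

*Proof.* Among the solutions with the given support, take $n$ with the least sum of entries. Suppose that its largest entry $N$ exceeds $(2C+1)^h$. Rounding coordinatewise, put
$$n^{(j)}=\lceil jn/N\rceil\qquad(1\le j\le N).$$
Then $n^{(1)}\le\dots\le n^{(N)}=n$. These vectors all have the same support, and they are distinct because one fixed coordinate equals $j$.

We have $An^{(j)}=(j/N)b+A\theta_j$, where the entries of $\theta_j$ lie in $[0,1)$. So $An^{(j)}$ is an integer point of $[-C,C]^h$. By pigeonhole, $An^{(i)}=An^{(j)}$ for some $i<j$.

Then $n'=n-n^{(j)}+n^{(i)}$ is a solution with $n^{(i)}\le n'\le n$ and $n'\ne n$. It has the same support as $n$ and a smaller sum, a contradiction. ∎

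### 4.4. The certificate

By Lemmas 3 and 4, a walk of value $1$ from $v$ to $v'$ exists if and only if some $n\in\mathbb N^R$ satisfies (a), (b) and
$$\textbf{(c)}\qquad \sum_{r\in R}n_r\cdot\operatorname{weight}(r)=0 .$$
Conditions (a) and (c) form a system of $h=|V|^2+1$ linear equations. Each rule contains at most five symbols and has weight $0$ or $\pm1$, so $C\le6|R|+1$. Condition (b) depends only on the support of $n$.

By Lemma 5, if a suitable $n$ exists, then one exists whose entries have $O(|V|^2\log(|R|+1))$ binary digits. The certificate is this vector together with the order in (b). Conditions (a), (b) and (c) can be checked in polynomial time.

Hence the walk problem, and with it the membership problem, is in NP. With Section 3, this proves Theorem 1. ∎

## 5. Consequences

The walk problem covers any regular language of braid words given by a finite automaton. So rational subset membership in $B_3$ is in NP.

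The same holds for non-freeness, which is what the freeness algorithm of [KP] certifies. Indeed, cancel the common prefix of two different factorisations of the same braid. This shows that $\mathcal B$ fails to generate freely exactly when either $1\in\langle\mathcal B\rangle$, or $\gamma UU'^{-1}\gamma'^{-1}=1$ for distinct $\gamma,\gamma'\in\mathcal B$ and some $U,U'\in\langle\mathcal B\rangle\cup\{1\}$. Both are walk problems.

For the other two problems of [KP], Lemma 3 gives a better bound.

**Theorem 6.** *Given a finite set $\mathcal B\subseteq B_3$, one can decide in polynomial time whether $1\in\langle\mathcal B\rangle$, and whether $\langle\mathcal B\rangle$ is a group.*

*Proof.* We may assume $\mathcal B\neq\emptyset$. It suffices to decide whether $\beta\in\langle\mathcal B\rangle$ when $\beta=1$ or $\beta^{-1}\in\mathcal B$. In both cases $\langle\mathcal B\rangle\beta^{-1}$ is a semigroup, so
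$$T=\{c\in\mathbb Z: z^c\in\langle\mathcal B\rangle\beta^{-1}\}$$
is closed under addition.

It follows that $0\in T$ if and only if $T$ contains an element $\le0$ and an element $\ge0$. Indeed, if $-c,c'\in T$ with $c,c'>0$, add $c'$ copies of $-c$ to $c$ copies of $c'$.

By Lemma 3, $T$ is the set of weights of derivation trees with root $S$. We compute $\inf T$ by the Bellman–Ford method. Negating the weights then gives $\sup T$.

Discard all symbols and rules that occur in no derivation tree with root $S$. This is the standard polynomial-time trimming of a grammar. If nothing remains, then $T=\emptyset$. Otherwise, let $\ell$ be the number of remaining symbols.

Let $\mu_j(X)$ be the least weight of a tree with root $X$ and at most $j$ symbols on each branch, or $+\infty$ if there is none. Then $\mu_0=+\infty$ and
$$\mu_{j+1}(X)=\min_{r\colon X\to\alpha}\Big(\operatorname{weight}(r)+\sum_{Y\text{ in }\alpha}\mu_j(Y)\Big),$$
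where the sum runs over all occurrences of symbols in $\alpha$. Finite values of $\mu_j$ have absolute value at most $4^j$. So $\mu_\ell$ and $\mu_{\ell+1}$ can be computed in polynomial time.

If $\mu_{\ell+1}=\mu_\ell$, the sequence is constant from then on, and $\inf T=\mu_\ell(S)$.

Otherwise, for some $X$ there is a tree with root $X$ and weight below $\mu_\ell(X)$. Take one with the fewest nodes. Some branch has more than $\ell$ symbols, so it repeats a symbol $Y$. Cutting out the part between the two occurrences gives a smaller tree, whose weight is at least $\mu_\ell(X)$ by minimality. So the part cut out has negative weight. It can be inserted any number of times at a $Y$-node of a tree with root $S$, and such a tree exists because of the trimming. Thus $\inf T=-\infty$. ∎
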